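# A BRYLINSKI-KOSTANT MODEL FOR SPHERICAL REPRESENTATIONS BEYOND THE MINIMAL ORBIT

Claude

*Autonomous unpublished manuscript*

**Abstract** *The Brylinski-Kostant model realizes the spherical minimal representation of a split simply laced group by holomorphic functions on the minimal nilpotent $K$-orbit. We extend it to the orbits $\Xi$ of height two which are not even. They include orbits of arbitrary rank for $SL(n,\mathbb R)$ and $SO(p,p)$, and the next-to-minimal orbits of $E_{6(6)}$, $E_{7(7)}$, $E_{8(8)}$. The action of the Lie algebra, the invariant inner product and the reproducing kernel are given by one product formula, valid in all cases.*

*Mathematics Subject Index 2020*: 17C36, 22E46, 17B08, 33C80.

Introduction

1. The Lie algebra $\mathfrak g$ and its restricted weights
2. The orbit $\Xi$ and the irreducible $K$-invariant subspaces of $\mathcal O(\Xi)_{\rm fin}$
3. A recurrence for the transition operators
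4. Solution of the recurrence
5. Representation of the Lie algebra $\mathfrak g$
6. The unitary representation of the group $G_{\mathbb R}$

References

## Introduction

R. Brylinski and B. Kostant realized minimal representations of simple Lie groups of non Hermitian type on the minimal nilpotent $K$-orbit in $\mathfrak p$: [Brylinski-Kostant,1994], [Brylinski,1998]. The spherical case is analysed in [Achab-Faraut,2012] under a condition (T), which leads to the Lie algebras
$$\mathfrak{sl}(n,\mathbb R)\ (n\ge3),\quad \mathfrak{so}(p,p)\ (p\ge 3),\quad \mathfrak e_{6(6)},\quad \mathfrak e_{7(7)},\quad \mathfrak e_{8(8)}.$$
The main result there (Theorems 5.8, 6.1 and 6.3) is an irreducible unitary representation on a Hilbert space of holomorphic functions, whose reproducing kernel is a ${}_1F_2$ series. Non spherical minimal representations are treated in [Achab,2011]. For Hermitian groups of tube type, the Fock model of [Hilgert-Kobayashi-Möllers-Ørsted,2012] was extended to larger orbits in [Möllers,2013]. We know of no such extension in the non Hermitian case.

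We give one for the Lie algebras above. The manifold $\Xi$ is now the $K$-orbit of a sum of $r$ root vectors in $\mathfrak p$, attached to orthogonal roots. The polynomial functions on $\Xi$ decompose into irreducible spaces $\mathcal O_\mu$ indexed by the partitions $\mu=(\mu_1,\dots,\mu_r)$. Two root multiplicities define numbers $k$ and $t$, and we put $\kappa=1-k$, $\eta_j=t+k(r-j)$. We prove (Theorems 5.2 and 6.1) that the adjoint group acts unitarily and irreducibly on the Hilbert space with reproducing kernel $\sum c_\mu\mathcal K_\mu$, where $\mathcal K_\mu$ is the Fischer kernel of $\mathcal O_\mu$ and
$$c_\mu=\prod_{j=1}^r\frac{(\eta_j+1)_{\mu_j}}{(\eta_j+\kappa)_{\mu_j}(\eta_j+k-t)_{\mu_j}}\ \prod_{i<j}\frac{(\eta_i+\eta_j+1)_{\mu_i+\mu_j}}{(\eta_i+\eta_j+\kappa)_{\mu_i+\mu_j}}.\tag{$*$}$$
The result of Achab and Faraut is the case $r=1$.

What is new is the model, rather than the equivalence classes of the representations. Small nilpotent $K$-orbits are quantized by deformation theory in [Leung-Yu,2021], [Losev-Yu,2023], [Yu,2026]. Unitarity and $K$-types of unipotent representations are obtained by Hodge theory in [Davis-Mason-Brown,2025]. These theorems do not give formulas for the action of $\mathfrak p$ or for the inner product. Explicit realizations of a different kind come from dual pairs [Zhu-Huang,1997], or from parabolic subgroups with abelian nilradical [Sahi,1995], [Zhang,1995], [Dvorsky-Sahi,2003]. Neither method applies to $E_{8(8)}$. Our proof uses none of these results.

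As in the Brylinski-Kostant model, an element of $\mathfrak p$ acts by a multiplication operator minus a weighted derivative, and the main point is the commutation relation. For $r>1$ each $K$-type has up to $2r$ neighbours. In Section 3 the Casimir operator of $\mathfrak k$ yields a triangular system for the transition coefficients. This use of it is in the spirit of Freudenthal's formula and of [Branson-Ólafsson-Ørsted,1996]. In Section 4 we solve the system with the resolvent of a matrix similar to those of [Perelomov-Popov,1968]. The commutation relation then follows from the residue theorem.

## 1. The Lie algebra $\mathfrak g$ and its restricted weights

Let $\mathfrak g_{\mathbb R}$ be one of the Lie algebras above, and $\mathfrak g=\mathfrak k\oplus\mathfrak p$ its complexified Cartan decomposition, with involution $\theta$. The $\mathfrak k$-module $\mathfrak p$ is irreducible. Let $G_{\mathbb R}$ be the connected adjoint group, $K_{\mathbb R}$ the corresponding maximal compact subgroup, and $K$ its complexification. The invariant form $B$ is normalized so that the roots have square length 2. Put $x^*=-\theta\bar x$ and $(x|y)=B(x,y^*)$.

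Choose $r$ orthogonal roots $\gamma_1,\dots,\gamma_r$. In the classical cases take $e_1-e_2,\dots,e_{2r-1}-e_{2r}$, with $2r<n$ or $2r<p$. In the exceptional cases take $r=1$ or $2$. The Cayley transforms of a split Cartan subalgebra along these roots give a Cartan subalgebra $\mathfrak t\oplus\mathfrak a$. Here $\mathfrak t\subset\mathfrak k$ is spanned by the coroots $H_j$ of the $\gamma_j$, and $\mathfrak a\subset\mathfrak p$. The roots $\pm\gamma_j$ have unit root vectors $E_{\pm j}\in\mathfrak p$, with $E_{-j}=E_j^*$.

By a *weight* we mean a weight of $\mathfrak t$. Put $\varepsilon_j=\gamma_j/2$. The nonzero weights of $\mathfrak g$ are
$$\pm2\varepsilon_j,\quad\pm\varepsilon_i\pm\varepsilon_j,\quad\pm\varepsilon_j,\qquad\text{with multiplicities}\quad 1,\quad 4k,\quad 8t.$$
The zero weight space is $\mathfrak t\oplus\mathfrak s$, where $\mathfrak s=\mathfrak s'\oplus\mathfrak s''$ is the centralizer of the $E_{\pm j}$. The following table is read off from the root systems. For $r=1$ it serves as the definition of $k$.

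| $\mathfrak g$ | $k$ | $t$ | $\mathfrak s'$ | $\mathfrak s''$ | $\mathfrak g_{\varepsilon_i}$ | $\mathfrak g_{\varepsilon_i\pm\varepsilon_j}$ |
|---|---|---|---|---|---|---|
| $\mathfrak{sl}(n)$ | $1/2$ | $(n-2r)/4$ | $\mathbb C^r$ | $\mathfrak{sl}(4t)$ | $\mathbb C^{4t}\oplus(\mathbb C^{4t})^*$ | $\mathbb C\oplus\mathbb C$ |
| $\mathfrak{so}(2p)$ | $1$ | $(p-2r)/2$ | $\mathfrak{sl}(2)^r$ | $\mathfrak{so}(4t)$ | $\mathbb C^2_i\otimes\mathbb C^{4t}$ | $\mathbb C^2_i\otimes\mathbb C^2_j$ |
| $\mathfrak e_6$, $r=2$ | $3/2$ | $1$ | $\mathfrak{so}(6)$ | $\mathbb C$ | $\mathbf 4\oplus\mathbf 4^*$ | $\mathbf 6$ |
| $\mathfrak e_7$, $r=2$ | $2$ | $2$ | $\mathfrak{so}(8)$ | $\mathfrak{sl}(2)$ | $\mathbf 8_\pm\otimes\mathbf 2$ | $\mathbf 8$ |
| $\mathfrak e_8$, $r=2$ | $3$ | $4$ | $\mathfrak{so}(12)$ | $0$ | $\mathbf{32}_\pm$ | $\mathbf{12}$ |
| $\mathfrak e_6$, $r=1$ | $3/2$ | $5/2$ | $0$ | $\mathfrak{sl}(6)$ | $\mathbf{20}$ | |
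| $\mathfrak e_7$, $r=1$ | $2$ | $4$ | $0$ | $\mathfrak{so}(12)$ | $\mathbf{32}$ | |
| $\mathfrak e_8$, $r=1$ | $3$ | $7$ | $0$ | $\mathfrak e_7$ | $\mathbf{56}$ | |

In the first row $\mathfrak s'$ acts on $\mathfrak g_{\varepsilon_i}$ by $\pm\chi_i$ and on $\mathfrak g_{\varepsilon_i\pm\varepsilon_j}$ by $\pm(\chi_i-\chi_j)$, where $(\chi_i,\chi_j)=\frac12\delta_{ij}+\frac1{4t}$. In the third row $\mathfrak s''$ acts on $\mathfrak g_{\varepsilon_i}$ by two opposite characters of square length $\frac34$. Put
$$\kappa=1-k,\qquad \eta_j=t+k(r-j),\qquad l_0=t-k.$$
In all cases $2t\ge k>0$ and $t+\kappa>0$.

Let $\alpha\ne0,\pm2\varepsilon_j$ be a weight. It is shorter than a root, so $\theta$ permutes the roots above $\alpha$ (those restricting to $\alpha$) without fixed point. Hence $\dim\mathfrak k_\alpha=\dim\mathfrak p_\alpha$ equals $2k$ or $4t$. Moreover $\mathfrak m=\mathfrak k\cap\mathfrak s$ acts on $\mathfrak k_\alpha$ with trace zero. In fact, writing $Z_C$ for a unit root vector, $\mathfrak m$ is spanned by the $Z_C+\theta Z_C$, with $C$ a root of $\mathfrak s$. A diagonal entry of $(1+\theta)\operatorname{ad}Z_C$ at a root $A$ above $\alpha$ would require $C=\theta A-A$, which has square length 4 or 6.

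We use the ordered set
$$I=\{1\prec2\prec\dots\prec r\prec0\prec-r\prec\dots\prec-1\},$$
and put $\varepsilon_0=0$, $\varepsilon_{-j}=-\varepsilon_j$, $k_0=2t$, and $k_c=k$ for $c\ne0$. A nonzero weight of $\mathfrak p$ is uniquely written $\varepsilon_a+\varepsilon_b$ with $a\preceq b$, $a\neq-b$. It is called positive if $a\prec-b$. For a nonzero weight $\beta$ of $\mathfrak k$, a sum over $X\in\mathfrak k_\beta$ will mean a sum over an orthonormal basis. Define
$$\Omega_\beta=\sum_{X\in\mathfrak k_\beta}\operatorname{ad}X^*\operatorname{ad}X .$$

**Lemma 1.1.** *Let $\alpha\ne0$ and $\alpha+\beta$ be weights of $\mathfrak p$. Then $\Omega_\beta$ is scalar on $\mathfrak p_\alpha$, with the following values, where $a\ne\pm b$:*

(i) *$2k_c$, if $\alpha=2\varepsilon_a$ and $\beta=\varepsilon_c-\varepsilon_a$;*

(ii) *$1$, if $\alpha+\beta=2\varepsilon_a\neq0$;*

(iii) *$k_c$, if $\alpha=\varepsilon_a+\varepsilon_b$, $\beta=\varepsilon_c-\varepsilon_b$ and $c\ne\pm a,\pm b$;*

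(iv) *for $\alpha=\varepsilon_a+\varepsilon_b=-\beta$: $2k$ if $ab\ne0$, and $1+2t$ if $ab=0$.*

*Proof.* The map $\operatorname{ad}E_j$ is an isometry from the $(-1)$-eigenspace of $H_j$ onto the $(+1)$-eigenspace, with inverse $\operatorname{ad}E_{-j}$. This gives (i). It also gives (ii), since there $[X,x]=B(X,[x,E_{-a}])E_a$.

(iii) We have $\Omega_\beta=\frac12\sum_C\operatorname{ad}Z_C^*\operatorname{ad}(Z_C+\theta Z_C)$, summed over the roots $C$ above $\beta$. Let $A$ be a root above $\alpha$. Then $(A,C)+(A,\theta C)=2(\alpha,\beta)$ and $(C,\theta C)=2(\beta,\beta)-2$. If $[Z_C^*,[\theta Z_C,Z_A]]\ne0$, then $(A,\theta C)=-1$ and $(A+\theta C,C)=1$. This gives $(\alpha+\beta,\beta)=1$, whereas $(\alpha+\beta,\beta)=(\varepsilon_c,\varepsilon_c)\le\frac12$.

So $\Omega_\beta$ multiplies $Z_A$ by half the number of $C$ with $(A,C)=-1$. If $b\ne0$, then $2(\alpha,\beta)=-1$, and each of the $2k_c$ pairs $\{C,\theta C\}$ contains exactly one such root. If $b=0$, count in the same way the roots $D=A+C$ above $\alpha+\beta$ with $(A,D)=1$. There are $2k$ of them.

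(iv) We have $\Omega_{-\alpha}-\Omega_\alpha=\operatorname{ad}\sum_{X\in\mathfrak k_\alpha}[X,X^*]$. Since $\mathfrak m$ has trace zero on $\mathfrak k_\alpha$, this sum lies in $\mathfrak t$. It acts on $\mathfrak p_\alpha$ by $(\alpha,\alpha)\dim\mathfrak k_\alpha$. On $\mathfrak p_\alpha$ the operator $\Omega_\alpha$ is $0$ if $ab\ne0$, and $1$ otherwise. ∎

It remains to consider the zero weight space $\mathfrak p_0=\mathfrak p'\oplus\mathfrak p''$, where $\mathfrak p'=\mathfrak p\cap\mathfrak s'$ and $\mathfrak p''=\mathfrak p\cap\mathfrak s''$. Given numbers $\varphi_\beta$ $(\beta>0)$ and $z\ne-\kappa,l_0$, put, for $i\prec j\preceq0$,
$$\psi_{ij}=\psi_{ji}=\varphi_{\varepsilon_i+\varepsilon_j}+\varphi_{\varepsilon_i-\varepsilon_j},\qquad \sigma_{ij}=\frac{k}{z+\kappa}\,(\kappa\psi_{ij}+s_i+s_j),$$
where
$$s_i=t\varphi_{\varepsilon_i}+\frac k2\sum_{1\le m\le r,\ m\ne i}\psi_{im}\quad(1\le i\le r),\qquad s_0=\frac{(2t+\kappa)(z+\kappa)-k\kappa}{z-l_0}\sum_{m=1}^r\varphi_{\varepsilon_m}.$$

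**Lemma 1.2.** *The operator*
$$\Phi_0=\Bigl(2z-2\eta_1+\sum_{\beta>0}\Omega_\beta\Bigr)^{-1}\sum_{\beta>0}\varphi_\beta\Omega_\beta$$
*is well defined on $\mathfrak p_0$ and symmetric for $B$. For $\beta=\varepsilon_i\pm\varepsilon_j$ $(i\prec j\preceq 0)$ and $x,y\in\mathfrak p_{-\beta}$,*
$$\sum_{X\in\mathfrak k_\beta}(\Phi_0[X,x]\,|\,[X,y])=\sigma_{ij}\,(x|y).$$

*Proof.* a) Since $\mathfrak m$ has trace zero on $\mathfrak k_\beta$, for $x,y\in\mathfrak p_0$ we have $B(\Omega_\beta x,y)=\frac12\operatorname{Tr}_{\mathfrak g_\beta}(\operatorname{ad}x\operatorname{ad}y)$. Write $\Omega_i=\Omega_{\varepsilon_i}$ and $\Omega_{ij}=\Omega_{\varepsilon_i\pm\varepsilon_j}$. By the table, $\Omega_i=2k$ and $\Omega_{ij}=0$ on $\mathfrak p''$. On $\mathfrak p'$:

- for $\mathfrak{sl}(n)$, $\Omega_i=4t\,\chi_i\otimes\chi_i$ and $\Omega_{ij}=(\chi_i-\chi_j)\otimes(\chi_i-\chi_j)$;
- for $\mathfrak{so}(2p)$, $\mathfrak p'$ is a sum of $r$ planes, and on the $m$-th one $\Omega_i=2t\delta_{im}$, $\Omega_{ij}=\delta_{im}+\delta_{jm}$;
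- in type $E$ with $r=2$, $\dim\mathfrak p'=4k^2$, $\Omega_i=t$, $\Omega_{12}=1$, and $t=-2\kappa$;
- in type $E$ with $r=1$, $\mathfrak p'=0$ and $t=k-2\kappa$.

Hence $2z-2\eta_1+\sum\Omega_\beta$ equals $2(z+\kappa)$ on $\mathfrak p'$ and $2(z-l_0)$ on $\mathfrak p''$. This proves the first assertion.

b) The left-hand side of the formula is $(\sum_Y\operatorname{ad}Y\operatorname{ad}(\Phi_0Y)x\,|\,y)$, where $Y=Y^*$ runs over an orthonormal basis of $\mathfrak p_0$. Take a basis of $\mathfrak a$, together with the $(Z_C+Z_C^*)/\sqrt2$ for the positive roots $C$ of $\mathfrak s$, with $\theta Z_C=-Z_C^*$. For a root $A$ above $-\beta$,
$$\operatorname{ad}(Z_C+Z_C^*)^2Z_A=(A,C)^2Z_A.$$
The operator $\Phi_0$ is scalar on the part of $\mathfrak p_0$ lying in each simple ideal of $\mathfrak s$, and preserves the centre. So the sum over $Y$ multiplies $Z_A$ by a quadratic form in $A|_{\mathfrak a}$ which is invariant under the Weyl group of $\mathfrak s$. By the table, the $A|_{\mathfrak a}$ form one orbit under this group and $\pm1$. The sum is therefore a scalar. Taking traces, this scalar is $\operatorname{Tr}(\Phi_0\Omega_\beta)/\dim\mathfrak p_\beta$.

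c) By a), the traces on $\mathfrak p'$ are, for distinct $i,j,m$,
$$\operatorname{Tr}\Omega_{ij}^2=4k^2,\quad\operatorname{Tr}\Omega_{ij}\Omega_{im}=2k^3,\quad\operatorname{Tr}\Omega_{ij}\Omega_i=4k^2t,$$
$$\operatorname{Tr}\Omega_i\Omega_j=\tau,\qquad\operatorname{Tr}\Omega_i^2=\tau+8kt(t+2\kappa),$$
and the other ones vanish. In the four cases of a), $\tau=1,\ 0,\ 4k^2t^2,\ -8k^2t$ respectively. In the eight rows of the table, $\dim\mathfrak p''=8t^2+2t-1,\ 4t^2,\ 1,2,0,20,36,70$. In every row
$$\tau(\kappa+l_0)=8k^2\kappa t,\qquad \tau+4k^2\dim\mathfrak p''=8kt(2t+\kappa),$$
so that
$$\frac{\tau}{z+\kappa}+\frac{4k^2\dim\mathfrak p''}{z-l_0}=8kt\,\frac{(2t+\kappa)(z+\kappa)-k\kappa}{(z+\kappa)(z-l_0)}.$$
Substituting these values in $\operatorname{Tr}(\Phi_0\Omega_\beta)/\dim\mathfrak p_\beta$ gives $\sigma_{ij}$. ∎

## 2. The orbit $\Xi$ and the irreducible $K$-invariant subspaces of $\mathcal O(\Xi)_{\rm fin}$

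Put $E_\pm=E_{\pm1}+\dots+E_{\pm r}$, and
$$\Xi=K\cdot E_-\subset\mathfrak p.$$
It is a cone of dimension $r(1+4t+2k(r-1))$, and for $r=1$ it is the minimal orbit. By the classification of nilpotent orbits, the elements $E_-$ represent exactly the orbits of height two in $\mathfrak g$ which are not even.

We identify $S(\mathfrak p)$ with the polynomials on $\mathfrak p$ by means of $B$. For the Fischer inner product $(\cdot|\cdot)_F$, the adjoint of the multiplication by $x$ is the derivative $\partial_{x^*}$, and the reproducing kernel is $e^{(\xi|\xi')}$. Let $\mathcal O(\Xi)_{\rm fin}$ be the space of restrictions of polynomials to $\Xi$. We identify it with the orthogonal complement of the ideal of $\Xi$. This is the span of the powers of the elements of $K\cdot E_+$, and it is stable under the $\partial_x$. Let $\mathcal M(x)$ denote the multiplication by $x$ of functions on $\Xi$. Its Fischer adjoint is $\partial_{x^*}$.

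Let $\mathfrak p^\pm$ be the $(\pm2)$-eigenspace of $\sum H_j$ in $\mathfrak p$, and $L$ the connected centralizer of $\sum H_j$ in $K$. The product $\frac12[[x,E_-],y]$ makes $\mathfrak p^+$ a simple Jordan algebra with Jordan frame $E_1,\dots,E_r$. The group $L$ acts on it as the connected structure group.

By the Hua-Schmid theorem (Theorem XI.2.4 in [Faraut-Korányi,1994]), $S(\mathfrak p^+)$ is the direct sum of irreducible $L$-modules $\mathcal P_\mu$, indexed by the partitions $\mu_1\ge\dots\ge\mu_r\ge0$. The highest weight vector $v_\mu$ of $\mathcal P_\mu$ is a product of principal minors. It has degree $|\mu|$ and weight $\lambda_\mu=\sum\mu_j\gamma_j$, and it is killed by $\mathfrak m$ and by the $\mathfrak k_{\varepsilon_i-\varepsilon_j}$ $(i<j)$. Let $\mathcal O_\mu$ be the $K$-module generated by $v_\mu$. Decompositions like the following one are known: see [Binegar,2006], [King,2007].

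**Proposition 2.1.** *The modules $\mathcal O_\mu$ are irreducible and inequivalent, and $\mathcal O(\Xi)_{\rm fin}=\bigoplus_\mu\mathcal O_\mu$. The Casimir operator of $(\mathfrak k,B)$ acts on $\mathcal O_\mu$ by $2\sum_j\mu_j(\mu_j+2\eta_j)$.*

*Proof.* The orbit $L\cdot E_+$ is open in $\mathfrak p^+$, so $S(\mathfrak p^+)$ generates $\mathcal O(\Xi)_{\rm fin}$ under $K$. The spaces $\mathfrak k_{\varepsilon_i}$ and $\mathfrak k_{\varepsilon_i+\varepsilon_j}$ kill $\mathfrak p^+$. Hence $v_\mu$ is a highest weight vector for $\mathfrak k$. Finally the half sum of the positive weights of $\mathfrak k$ is $\sum\eta_j\gamma_j$. ∎

Let $\mathcal K_\mu$ be the Fischer reproducing kernel of $\mathcal O_\mu$. Since a parabolic subgroup of $K$ preserves $\mathfrak p^-$, every point of $\Xi$ can be written $u\zeta$ with $u\in K_{\mathbb R}$, $\zeta\in\mathfrak p^-$. Then $\mathcal K_\mu(\xi,u\zeta)=\mathcal K_\mu(u^{-1}\xi,\zeta)$, and $\mathcal K_\mu(\cdot,\zeta)$ is the component of $e^{\zeta^*}$ in $\mathcal P_\mu$. So $\mathcal K_\mu$ is expressed by the usual kernel of the Jordan algebra.

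The next lemma is classical, see [Parthasarathy-Ranga Rao-Varadarajan,1967].

**Lemma 2.2.** *Let $\mathcal W$ be a finite dimensional $K$-module, and $T:\mathcal W\otimes\mathcal O_\mu\to\mathcal O_\nu$ an equivariant map. If $T(\mathcal W\otimes v_\mu)\perp v_\nu$, then $T=0$.*

*Proof.* The space $\mathcal W\otimes v_\mu$ generates $\mathcal W\otimes\mathcal O_\mu$ under the $\mathfrak k_{-\beta}$ $(\beta>0)$, and $\mathfrak k_{-\beta}\mathcal O_\nu\perp v_\nu$. The image of $T$ is thus a submodule orthogonal to $v_\nu$. ∎

Let $\mathbf e_j$ be the standard basis of $\mathbb Z^r$, and $\mathbf e_{-j}=-\mathbf e_j$. Comparing weights and degrees, the lemma shows that $\mathcal M(x)$ maps $\mathcal O_\mu$ into $\bigoplus_j\mathcal O_{\mu+\mathbf e_j}$, and $\partial_x$ maps it into $\bigoplus_j\mathcal O_{\mu-\mathbf e_j}$.

## 3. A recurrence for the transition operators

Fix a partition $\mu$. Put $\mu_0=0$, $\mu_{-j}=-\mu_j$, and $l_{\pm j}=\pm(\mu_j+\eta_j)$. Recall that $l_0=t-k$. For every $a\in I$,
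$$(\lambda_\mu,\varepsilon_a)=\mu_a,\qquad l_a+\sum_{c\prec a,\ c\ne-a}k_c=\mu_a+\eta_1.\tag{1}$$

**Lemma 3.1.** *Let $\nu=\mu+\mathbf e_c$ $(c\ne0)$ and $z=l_c$. Let $T:\mathfrak p\otimes\mathcal O_\mu\to\mathcal O_\nu$ and $T':\mathfrak p\otimes\mathcal O_{\mu'}\to\mathcal O_\nu$ be equivariant, and put $\Phi(x,y)=(T(x)v_\mu|T'(y)v_{\mu'})_F$. For $x\in\mathfrak p_\alpha$,*
$$\bigl(2z-2\eta_1-(\lambda_\mu,\alpha)\bigr)\Phi(x,y)+\sum_{\beta>0}\Phi(\Omega_\beta x,y)=\sum_{\beta>0}\sum_{X\in\mathfrak k_\beta}\Phi([X,x],[X,y]).\tag{2}$$

*Proof.* Apply the Casimir operator to $T(x)v_\mu$. Its eigenvalues on $\mathcal O_\nu$ and $\mathcal O_\mu$ differ by $4z+2$, and its eigenvalue on $\mathfrak p=\mathcal O_{\mathbf e_1}$ is $4\eta_1+2$. Hence
$$(2z-2\eta_1)T(x)v_\mu=(\lambda_\mu,\alpha)T(x)v_\mu+\sum_{\beta>0}\sum_{X\in\mathfrak k_\beta}T([X,x])X^*v_\mu .$$
Write $T([X,x])X^*=X^*T([X,x])-T([X^*,[X,x]])$. Then take the inner product with $T'(y)v_{\mu'}$, and use $XT'(y)v_{\mu'}=T'([X,y])v_{\mu'}$. ∎

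We will see that for $T=T'$ this becomes the following system. The unknowns are the $\varphi_\alpha=\varphi_{ab}=\varphi_{ba}$, for $\alpha=\varepsilon_a+\varepsilon_b\ne0$:
$$(z-l_a)\varphi_{aa}=\sum_{m\prec a,\ m\ne-a}k_m\varphi_{ma},\tag{3}$$
and, for $a\prec b$,
$$(2z+\kappa-l_a-l_b)\varphi_{ab}=\sum_{\substack{m\prec a\\ m\ne-a,-b}}k_m\varphi_{mb}+\Bigl(1_{a\ne0}\,\varphi_{aa}+\sum_{\substack{m\prec b\\ m\ne\pm a,-b}}k_m\varphi_{am}\Bigr)+\sigma .\tag{4}$$
Here $\sigma=0$ if $\alpha>0$, and $\sigma=\sigma_{|b|,|a|}$ if $\alpha<0$.

For $c\ne0$ we define a family $\varphi^c$ as follows. Put $\varphi^c_{cc}=1$. If $c=j\ge1$, put $\varphi^c_{ab}=0$ when $a\prec c$ and $\alpha>0$. If $c=-j$, put $\varphi^c_{ab}=0$ whenever $a\prec c$, and take $\sigma=0$. The remaining $\varphi^c_\alpha$ are computed from (3) and (4) with $z=l_c$, in decreasing lexicographic order of $\alpha$.

No division by zero occurs. Since $2t\ge k$, we have $l_a-l_b\ge k$ for $0\ne a\prec b$. So the coefficient on the left is at least $k$ in (3). In (4) it is at least $1$ if $c\preceq a$, and at least $2l_j+1$ if $c=j$ and $\alpha<0$. Also $l_j+\kappa>0$ and $l_j-l_0>0$. Thus $\varphi^c_\alpha$ *is a rational function of $k,t,l_1,\dots,l_r$, regular at the values under consideration.*

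**Proposition 3.2.** *In Lemma 3.1 take $\mu'=\mu$ and $T'=T$. For $\alpha\ne0$ and $x,y\in\mathfrak p_\alpha$,*
$$\Phi(x,y)=\Phi(E_c,E_c)\,\varphi^c_\alpha\,(x|y).$$
*For $x,y\in\mathfrak p_0$, $\Phi(x,y)=\Phi(y^*,x^*)$.*

*Proof.* If $T(x)v_\mu\ne0$, then $2\varepsilon_c-\alpha$ is a sum of positive weights, so the partial sums of its coordinates are nonnegative. This gives the vanishing prescribed for $\varphi^c$. It also gives $\Phi=0$ on $\mathfrak p_0$ if $c=-j$.

For the other weights we use (2) and descending induction. On $\mathfrak p_0$ we get $\Phi(x,y)=\Phi(E_c,E_c)(\Phi_0x|y)$, and $\Phi_0$ is symmetric. For $\alpha\ne0$, Lemmas 1.1 and 1.2 show that the right-hand side of (2) is $\Phi(E_c,E_c)(x|y)$ times that of (4), or times twice that of (3).

For the left-hand side, denote by $n_a$ the sum in (1). By Lemma 1.1, $\sum_{\beta>0}\Omega_\beta$ equals $2n_a$ on $\mathfrak p_{2\varepsilon_a}$, and $n_a+n_b+\kappa$ on $\mathfrak p_{\varepsilon_a+\varepsilon_b}$ for $a\prec b$. In fact, for $a\ne0$, the term $k_a=k$ of $n_b$ is replaced by $1$, and if $\alpha<0$ the terms $k_{-a}+k_{-b}=2k$ account for $\beta=-\alpha$. For $a=0$, the terms $k_0+k_{-b}$ are replaced by $1+2t$. By (1) we obtain the left-hand sides of (3) and (4). ∎

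## 4. Solution of the recurrence

This section is purely algebraic. Define the triangular operator $R$ on $\mathbb C^I$ by
$$(Rf)_a=l_af_a+\sum_{m\prec a,\ m\ne-a}k_mf_m .$$
Write $\bar f_a=f_{-a}$ and $f^+=f+\bar f$. A vector is called *constant* if it is a multiple of $\mathbf 1=(1,\dots,1)$.

**Lemma 4.1.** *If $(\zeta-R)g=\iota\mathbf 1$, then $(R+\zeta+k)\bar g+kg$ is constant.*

*Proof.* Put $G=\iota+\sum_mk_mg_m$. Add the definition of $(R\bar g)_b$ to the equation of index $-b$. For $b\ne0$ this gives $(R\bar g)_b+\zeta g_{-b}=G-kg_b-kg_{-b}$. The same holds for $b=0$, since $k_0-2l_0=2k$. ∎

**Proposition 4.2.** *Assume that $z\ne-\kappa,-\frac12,l_0$, that $Rf=zf$, and that $(z+\kappa-R)g=\iota\mathbf 1$. Put*
$$\omega=\frac{k\kappa}{2(z+\kappa)},\qquad q=\frac{kg-\omega g^+}{2z+1}.$$
*For $a\preceq b$, put $w_{ab}=f_aq_{-b}-f_{-b}q_a$ if $\varepsilon_a+\varepsilon_b<0$, and $w_{ab}=0$ otherwise. Then*
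$$\varphi_{ab}=f_ag_b+w_{ab}\qquad(a\preceq b)\tag{5}$$
*satisfies (3) and (4).*

*Proof.* Put $[a]=1$ if $a\in\{-r,\dots,-1\}$, and $[a]=0$ otherwise. With $F_a=\sum_{m\prec a}k_mf_m$ and $G_a=\iota+\sum_{m\prec a}k_mg_m$, the hypotheses read
$$(z-l_a)f_a=F_a-[a]kf_{-a},\qquad(z+\kappa-l_a)g_a=G_a-[a]kg_{-a}.\tag{6}$$
For $1\le i\le r$ put $\Sigma_if=\sum_{i\prec m\prec-i}k_mf_m$. By (6),
$$\Sigma_if=(z+l_i)f_{-i}-(z-l_i)f_i,\tag{7}$$
and the same holds for $g$ with $z+\kappa$ in place of $z$. We have $(2z+1)\Sigma_iq=(k-2\omega)\Sigma_ig$ and $k-2\omega=kz/(z+\kappa)$. It follows that $q$ satisfies (7), with $z$ itself.

a) *Equation (3).* The products $f_ag_b$ satisfy it, since $Rf=zf$. So does $w$, because by (7)
$$\sum_{i\prec m\prec-i}k_mw_{m,-i}=q_i\Sigma_if-f_i\Sigma_iq=(z+l_i)w_{-i,-i}.\tag{8}$$

b) *Equation (4) for a positive weight.* Put $\varphi^\circ_{ab}=\varphi^\circ_{ba}=f_ag_b$ for all $a\preceq b$. For $a\prec b$, (6) gives
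$$1_{a\ne0}\,\varphi^\circ_{aa}+\sum_{m\prec b,\ m\ne a}k_m\varphi^\circ_{am}=f_aG_b+[a]k(f_{-a}g_a-f_ag_{-a})-1_{a=0}\,(2t+\kappa)f_0g_0.\tag{9}$$
For a positive weight, the right-hand side of (4) is therefore $F_ag_b+f_a(G_b-[b]kg_{-b})$. By (6) this equals the left-hand side.

c) *Equation (4) for a negative weight.* Its indices are $(b,-i)$ with $i\prec b\prec-i$. Put $j=|b|$. We have $\psi_{ij}=f_ig_j^+$, and $2s_m=F_mg_m^++f_m\Sigma_mg$ for $1\le m\le r$. Hence, by (6) and (7),
$$\frac{ks_m}{z+\kappa}=kf_mg_{-m}-\omega f_mg_m^+,\qquad\frac{ks_0}{z+\kappa}=(2t+\kappa)f_0g_0-\omega f_0g_0^+.$$
Insert $\varphi^\circ$ in (4). The first sum is $((z-l_b)f_b-kf_i)g_{-i}$. The term in parentheses is (9) for the pair $(b,-i)$, less $kf_ig_b$, and less $kf_jg_{-j}$ if $b\ne0$. So the right-hand side, $\sigma$ included, exceeds the left-hand side by
$$S=k(f_bg_i-f_ig_b)+\omega(2f_ig_b^+-f_ig_i^+-f_jg_b^+)+[b]k(f_jg_b-f_bg_j).$$
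Put $\Delta=\omega(g_b^+-g_i^+)$. By the definition of $q$,
$$S=(2z+1)(w_{b,-i}-w_{bb})-(f_b-f_i)\Delta .$$

We must show that, for $w$, the left-hand side of (4) exceeds the right-hand side, $\sigma$ omitted, by $S$. Let $R'$ be $R$ with its sum restricted to $m\succ i$. By Lemma 4.1, $(R+z+1)\bar g+kg$ is constant, and hence so is $(R-z)q-\omega g^+$. Therefore
$$(R'f)_b=z(f_b-f_i)+(l_i-k)f_i,\qquad(R'q)_b=z(q_b-q_i)+(l_i-k)q_i+\Delta.$$
For $w$, the first sum in (4) equals
$$q_i(R'f)_b-f_i(R'q)_b-l_bw_{b,-i}=(z-l_b)w_{b,-i}-f_i\Delta.$$
If $[b]=0$, the term in parentheses is
$$k\sum_{i\prec m\prec b}(f_bq_m-f_mq_b)=f_b(R'q)_b-q_b(R'f)_b=(l_i-k-z)w_{b,-i}+f_b\Delta.$$
If $b=-j$, then by (8) it is $k\sum_{i\prec m\prec j}(f_bq_m-f_mq_b)+(z+l_j+1)w_{bb}$. By (7), $f_b\Sigma_jq-q_b\Sigma_jf=-(z-l_j)w_{bb}$. So it equals $f_b(R'q)_b-q_b(R'f)_b+(2z+1)w_{bb}$.

In both cases, subtracting the two terms from $(2z+\kappa-l_b+l_i)w_{b,-i}$ leaves $S$. ∎

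For $1\le j\le r$ define
$$d_j(\mu)=(l_j+1-t)\prod_{i<j}\frac{l_j-l_i+k}{l_j-l_i}\prod_{i>j}\frac{l_j-l_i+\kappa}{l_j-l_i+1},$$
$$\delta_j(\mu)=\frac{(l_j+\kappa)(l_j+k-t)}{l_j+1}\prod_{i\ne j}\frac{l_i+l_j+\kappa}{l_i+l_j+1},$$
where $1\le i\le r$. Let $d_{-j}(\mu)$ and $\delta_{-j}(\mu)$ be the same expressions with $l_j$ replaced by $l_j-1$. For a partition $\mu$, no denominator vanishes. Moreover $d_c(\mu)>0$ if $\mu+\mathbf e_c$ is a partition, and $d_c(\mu)=0$ otherwise.

**Theorem 4.3.** *For every partition $\mu$, every nonzero weight $\alpha$ of $\mathfrak p$, and $1\le i\le r$,*

(i) $\displaystyle\sum_{c\ne0}\delta_cd_c\,(\varphi^c_\alpha-\varphi^c_{-\alpha})=(\lambda_\mu,\alpha)$,

(ii) $\displaystyle\sum_{j=1}^r\bigl(d_j\varphi^j_{ii}-d_{-j}\varphi^{-j}_{-i,-i}\bigr)=1$.

*Proof.* All terms are rational in $k,t,l_1,\dots,l_r$, and regular at the given values. So we may assume that these parameters are generic.

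a) Put $z^*=-z-1$, and $\Pi(z)=(z-l_0)(z+1+l_0)=\Pi(z^*)$. Define
$$f(z)=(z-R)^{-1}\mathbf 1,\qquad\tilde f(z)=\bar f(z)+\frac k{2z+k}f(z),$$
$$g(z)=-N(z)\Pi(z)\tilde f(z^*),\qquad N(z)=\frac{(2z+1)(2z+1+\kappa)}{(2z+2)(2z+\kappa)}.$$
By Lemma 4.1, $(R+z+k)\tilde f(z)$ is constant. Hence $(z+\kappa-R)g(z)$ is constant. With $q$ as in Proposition 4.2,
$$\bar g+q=\frac{(2z+\kappa)\bigl(kg+(2z+1+\kappa)\bar g\bigr)}{2(z+\kappa)(2z+1)}=-\Pi(z)f(z^*).$$
Let $\Psi_{ab}(z)$ be the expression (5) formed with $f(z)$ and $g(z)$. For $\alpha=\varepsilon_a+\varepsilon_b>0$ with $a\preceq b$, we get
$$\Psi_\alpha(z)-\Psi_{-\alpha}(z)=\Pi(z)\bigl(f_{-b}(z)f_a(z^*)-f_a(z)f_{-b}(z^*)\bigr).\tag{10}$$

At $z=l_c$ $(c\ne0)$ the vector $g$ is regular, and $f$ has a simple pole. Its residue is an eigenvector of $R$ whose coordinates of index $\prec c$ vanish. By Proposition 4.2, $\operatorname{Res}_{l_c}\Psi$ satisfies (3), (4) and the vanishing conditions which define $\varphi^c$. It is therefore a multiple of $\varphi^c$.

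b) We compute the factor. If $a'\preceq0$ is the successor of $a$ in $I$, subtracting consecutive equations gives
$$(z-l_{a'})f_{a'}=(z-l_a+k)f_a,\qquad(z+k+l_{a'})\tilde f_{a'}=(z+l_a)\tilde f_a.$$
Also $f_1=1/(z-l_1)$ and $\tilde f_0=\frac{2z+2k}{2z+k}f_0$. It follows that $-\Pi(z)f_i(z)\tilde f_i(z^*)=W(z)U_i(z)$ for $1\le i\le r$, with
$$W(z)=\frac{2(z-l_0)(z+\kappa)}{2z+1+\kappa}\prod_{m=1}^r\frac{z+l_m+\kappa}{z+l_m+1},$$
$$U_i(z)=\frac{z+1-t}{(z-l_i)(z-l_i+1)}\prod_{m=1}^{i-1}\frac{z-l_m+k}{z-l_m}\prod_{m=i+1}^r\frac{z-l_m+\kappa}{z-l_m+1}.$$
Thus $\Psi_{ii}=NWU_i$. By (10), $\Psi_{-i,-i}(z)-W(z^*)U_i(z^*)$ is regular at each $-l_j$. Now
$$(NW)(l_j)=\delta_j,\quad W(l_j-1)=\delta_{-j},\quad\operatorname{Res}_{l_j}U_j=d_j,\quad\operatorname{Res}_{l_j-1}U_j=-d_{-j}.$$
Hence $\operatorname{Res}_{l_c}\Psi=\delta_cd_c\varphi^c$, and
$$\operatorname{Res}_{l_j}U_i=d_j\varphi^j_{ii},\qquad\operatorname{Res}_{l_j-1}U_i=-d_{-j}\varphi^{-j}_{-i,-i}.$$
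Since $U_i(z)\sim1/z$ at infinity, the residue theorem gives (ii).

c) The factor $\Pi$ cancels the poles of (10) at $l_0$ and $l_0^*$. The remaining poles are among the $l_c$ and $l_c^*$ with $c\ne0$. The function (10) changes sign under $z\mapsto z^*$, so its residues at $l_c$ and $l_c^*$ are equal. By (1),
$$f_a(z)=z^{-1}+(\mu_a+\eta_1)z^{-2}+O(z^{-3}).$$
Hence (10) equals $2(\mu_a+\mu_b)/z+O(z^{-2})$ at infinity, and the residue theorem gives (i). ∎

## 5. Representation of the Lie algebra $\mathfrak g$

**Lemma 5.1.** *Assume that $\|v_\mu\|_F=1$. The component of $E_jv_\mu$ in $\mathcal O_{\mu+\mathbf e_j}$ has square Fischer norm $d_j(\mu)$. The component of $\partial_{E_{-j}}v_\mu$ in $\mathcal O_{\mu-\mathbf e_j}$ has square Fischer norm $d_{-j}(\mu)$.*

*Proof.* Both components have the highest weight, so they are multiples of $v_{\mu\pm\mathbf e_j}$. By adjointness, the second assertion for $\mu$ is the first one for $\mu-\mathbf e_j$. By induction on $|\mu|$ we may assume that it holds.

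Let $d'_j$ be the square norms in the first assertion. Since $E_iv_\mu\in S(\mathfrak p^+)$, it equals $\mathcal M(E_i)v_\mu$. We have $\|E_iv_\mu\|_F^2-\|\partial_{E_{-i}}v_\mu\|_F^2=1$. By Proposition 3.2 this reads
$$\sum_j\bigl(d'_j\varphi^j_{ii}-d_{-j}\varphi^{-j}_{-i,-i}\bigr)=1\qquad(1\le i\le r).$$
The matrix $(\varphi^j_{ii})$ is unitriangular, so $d'_j=d_j$ by Theorem 4.3 (ii). ∎

The numbers $c_\mu$ defined by $(*)$ are positive, and
$$c_\mu/c_{\mu+\mathbf e_j}=\delta_j(\mu).$$
Let $\mathcal C$ be the operator equal to $c_\mu$ on $\mathcal O_\mu$. On $\mathcal O(\Xi)_{\rm fin}$ define the inner product
$$\langle\phi,\phi'\rangle=(\mathcal C^{-1}\phi\,|\,\phi')_F .$$
For $X\in\mathfrak k$ let $\rho(X)$ be the natural action. For $x\in\mathfrak p$ put
$$\rho(x)=\mathcal M(x)-\mathcal C\,\partial_x\,\mathcal C^{-1}.$$
So the part of $\partial_x$ which maps $\mathcal O_{\mu+\mathbf e_j}$ to $\mathcal O_\mu$ is weighted by $\delta_j(\mu)$.

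**Theorem 5.2.** (i) *The adjoint of $\rho(x)$ for $\langle\cdot,\cdot\rangle$ is $-\rho(x^*)$, for every $x\in\mathfrak p$.*

(ii) *The map $\rho$ is a representation of $\mathfrak g$ on $\mathcal O(\Xi)_{\rm fin}$.*

(iii) *This representation is irreducible.*

*Proof.* (i) The adjoint of $\mathcal M(x)$ is $\mathcal C\partial_{x^*}\mathcal C^{-1}$.

(ii) The map $\rho$ is $K$-equivariant, so only the brackets of two elements of $\mathfrak p$ have to be checked. The $\mathcal M(x)$ commute with each other, and so do the $\mathcal C\partial_x\mathcal C^{-1}$. Hence $[\rho(x),\rho(y)]-\rho([x,y])$ maps $\mathcal O_\mu$ into the sum of the $\mathcal O_{\mu'}$ with $\mu'=\mu+\mathbf e_i-\mathbf e_j$. Put $v=v_\mu$, $v'=v_{\mu'}$, and $Y(x,y)=\langle\rho(x)v,\rho(y)v'\rangle$. By Lemma 2.2 and (i), it suffices to prove that, for weight vectors $x,y\in\mathfrak p$,
$$Y(x,y)-Y(y^*,x^*)=\langle\rho([x,y^*])v,v'\rangle.\tag{11}$$

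a) *The case $\mu'=\mu$.* Take $v=v'$ with $\langle v,v\rangle=1$. Both sides vanish unless $x$ and $y$ have the same weight $\alpha$. The right-hand side is then $(\lambda_\mu,\alpha)(x|y)$. Write $Y=\sum_cY_c$, where $Y_c$ is the contribution of $\mathcal O_{\mu+\mathbf e_c}$. By Lemma 5.1, $Y_c(E_c,E_c)=\delta_cd_c$.

For $\alpha=0$, (11) follows from the last assertion of Proposition 3.2. For $\alpha\ne0$, the same proposition gives $Y_c(x,y)=\delta_cd_c\varphi^c_\alpha(x|y)$, and (11) is Theorem 4.3 (i).

b) *The case $i\ne j$.* The right-hand side of (11) is zero. The weights of $x$ and $y$ must differ by $2\varepsilon_i-2\varepsilon_j$. This leaves the three pairs
$$(2\varepsilon_i,2\varepsilon_j),\qquad(\varepsilon_i-\varepsilon_j,\varepsilon_j-\varepsilon_i),\qquad(-2\varepsilon_j,-2\varepsilon_i).$$
We have $Y=Y^++Y^-$, the contributions of $\mathcal O_{\mu+\mathbf e_i}$ and $\mathcal O_{\mu-\mathbf e_j}$. By the vanishing in Proposition 3.2, $Y^-$ is zero on the first two pairs. Put $y_0=Y^+(E_i,E_j)$ and $\ell=l_i+l_j$.

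Apply (2) to $Y^+$, with $z=l_i$. Only $\beta=\varepsilon_i+\varepsilon_j$ contributes to its right-hand side. For the second pair we get
$$(\ell+\kappa)Y^+(x,y)=y_0\,([x,E_{-i}]\,|\,[y,E_{-j}])=y_0\,B(E_{-i},[x,[y^*,E_j]]).$$
Since $[x,y^*]=0$, this is symmetric in $x$ and $y^*$, which proves (11) for this pair. For the third pair we get
$$2\ell\,Y^+(E_{-j},E_{-i})=\sum_{X\in\mathfrak k_\beta}Y^+([X,E_{-j}],[X,E_{-i}])=\frac{2k\,y_0}{\ell+\kappa}.$$
On the other hand $(E_iv|E_jv')_F=(\partial_{E_{-j}}v|\partial_{E_{-i}}v')_F$, so that
$$Y^-(E_{-j},E_{-i})=\frac{c_{\mu+\mathbf e_i}\,c_{\mu-\mathbf e_j}}{c_\mu\,c_{\mu'}}\,y_0=\frac{\delta_i(\mu-\mathbf e_j)}{\delta_i(\mu)}\,y_0=\frac{(\ell-k)(\ell+1)}{\ell(\ell+\kappa)}\,y_0.$$
Since $k+(\ell-k)(\ell+1)=\ell(\ell+\kappa)$, we obtain $Y(E_{-j},E_{-i})=y_0=Y(E_i,E_j)$. This is (11) for the first and third pairs.

(iii) A submodule is a sum of spaces $\mathcal O_\mu$. If it contains $\mathcal O_\mu$ and $\mu+\mathbf e_c$ is a partition, then it contains $\mathcal O_{\mu+\mathbf e_c}$, by Lemma 5.1 and because $d_c(\mu)>0$. Any two partitions are joined by such steps. ∎

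## 6. The unitary representation of the group $G_{\mathbb R}$

Let $\mathcal H$ be the completion of $\mathcal O(\Xi)_{\rm fin}$ for $\langle\cdot,\cdot\rangle$.

**Theorem 6.1.** *Let $(\mathfrak g,r)$ be any entry of the table in Section 1.*

(i) *$\mathcal H$ is a Hilbert space of holomorphic functions on $\Xi$, with reproducing kernel*
$$\mathcal K(\xi,\xi')=\sum_\mu\ \prod_{j=1}^r\frac{(\eta_j+1)_{\mu_j}}{(\eta_j+\kappa)_{\mu_j}(\eta_j+k-t)_{\mu_j}}\prod_{i<j}\frac{(\eta_i+\eta_j+1)_{\mu_i+\mu_j}}{(\eta_i+\eta_j+\kappa)_{\mu_i+\mu_j}}\ \mathcal K_\mu(\xi,\xi').$$

(ii) *$\rho$ integrates to an irreducible unitary representation $\pi$ of the adjoint group $G_{\mathbb R}$ on $\mathcal H$. For $u\in K_{\mathbb R}$, $\pi(u)\phi(\xi)=\phi(u^{-1}\xi)$.*

(iii) *$\pi$ is spherical, its $K$-types are the $\mathcal O_\mu$, each occurring once, and its associated variety is $\overline\Xi$.*

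*Proof.* (i) Since $l_j\ge t$ and $t+\kappa>0$, there is $\delta>0$ with $\delta_j(\mu)\ge\delta$ for all $j$ and $\mu$. Hence $c_\mu\le\delta^{-|\mu|}$. For $\phi=\sum\phi_\mu\in\mathcal H$ and $\xi\in\mathfrak p$, the Cauchy-Schwarz inequality gives
$$\Bigl(\sum_\mu|\phi_\mu(\xi)|\Bigr)^2\le\langle\phi,\phi\rangle\sum_\mu c_\mu\mathcal K_\mu(\xi,\xi)\le\langle\phi,\phi\rangle\,e^{(\xi|\xi)/\delta}.$$
So the series converges uniformly on compact sets. If its sum vanishes on the cone $\Xi$, then so does each homogeneous part, and $\phi=0$. The formula for $\mathcal K$ follows from the orthogonality of the $\mathcal O_\mu$.

(ii) By Theorem 5.2, $\mathcal O(\Xi)_{\rm fin}$ is an irreducible admissible $(\mathfrak g,K_{\mathbb R})$-module with an inner product for which $\mathfrak g_{\mathbb R}$ acts by skew-symmetric operators. By [Harish-Chandra,1953], such a module is the space of $K_{\mathbb R}$-finite vectors of an irreducible unitary representation on its completion.

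(iii) The constant function $1$ is fixed by $K_{\mathbb R}$. By induction $\rho(U_n(\mathfrak g))1=\bigoplus_{|\mu|\le n}\mathcal O_\mu$. On the associated graded module $\mathfrak k$ acts by zero and $x\in\mathfrak p$ by $\mathcal M(x)$. This module is therefore $\mathbb C[\overline\Xi]$. ∎

*Example 1.* For $r=1$, $\mathcal K_m(\xi,\xi')=(\xi|\xi')^m/m!$ on $\Xi$, and
$$\mathcal K(\xi,\xi')={}_1F_2\bigl(t+1;\,t+\kappa,\,k;\,(\xi|\xi')\bigr).$$
This is the kernel of [Achab-Faraut,2012], with $\eta=t$, $\alpha_2=\kappa$, $\alpha_3=k-t$. By (ii) the representation is defined on the adjoint group, which answers the question of descent raised at the end of that paper.

*Example 2.* For $E_{8(8)}$ and $r=2$, $\Xi$ is the next-to-minimal orbit. It has dimension 46 in the half-spin module $\mathbb C^{128}$, and
$$c_\mu=\frac{(8)_{\mu_1}}{(5)_{\mu_1}(6)_{\mu_1}}\cdot\frac{(5)_{\mu_2}}{(2)_{\mu_2}(3)_{\mu_2}}\cdot\frac{(12)_{\mu_1+\mu_2}}{(9)_{\mu_1+\mu_2}}.$$
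Applying the Casimir operator of $\mathfrak g$ to the function $1$ shows that it acts by $-\delta_1(0)\dim\mathfrak p=-360$. For $E_{7(7)}$ and $E_{6(6)}$ one finds $-120$ and $-48$. These agree with the special unipotent infinitesimal characters attached to the dual orbits $E_8(a_2)$, $E_7(a_2)$ and $D_5$.

For $r=1$ the norm of $\mathcal H$ is also an integral against a signed weight (Theorem 6.2 in [Achab-Faraut,2012]). We have not extended that formula to $r\ge2$.
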